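\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\opp}{^{\operatorname{opp}}}
\newcommand{\cofin}{\operatorname{cofin}}
\newcommand{\coini}{\operatorname{coini}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}

\title[Cofinalities of cuts]{Cuts and their cofinalities in abelian ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuhlmann and Nart expressed the cofinality and coinitiality of every cut in a divisible ordered abelian group in terms of its invariance group. We give a short, self-contained proof of their theorem, by covering the lower set of the cut with an explicit chain of initial segments. With one small change, the proof applies to all ordered abelian groups. We also give a direct proof of their characterization of ball cuts by small extensions.
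\end{abstract}

\maketitle

\section*{Introduction}

A cut $D=(L,R)$ in an ordered abelian group $\g$ has an order-theoretic invariant and an algebraic one. The first is the pair $(\ka(D),\la(D))$ formed by the cofinality of $L$ and the coinitiality of $R$. The second is the \emph{invariance group} $H$, the stabilizer of $L$ under translation. The survey \cite{Ku} describes the history and uses of both; see also \cite{Va} for the classification of cuts.

For divisible $\g$, Kuhlmann and Nart computed $(\ka(D),\la(D))$ from $H$, for non-ball cuts in \cite[Thm. 4.5]{KN} and for ball cuts in \cite[Thm. 4.8]{KN}. They realize the cuts in real vector spaces obtained from Hahn's embedding theorem, and build cofinal families from the coordinates of these realizations. Our purpose is to prove both theorems directly from the definitions.

Section \ref{secBack} fixes the notation, and Section \ref{secCof} contains the proof (Theorem \ref{main}). The idea is the following. Let $S$ be the ordered set of archimedean classes lying outside $H$, and pick a positive element $p_i$ in each class $i\in S$. The translates
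\[
L-p_i/n,\qquad (i,n)\in S\times\N,
\]
form an increasing chain of proper initial segments of $L$. They cover $L$, unless $D$ is the upper edge of a coset of $H$. Hence, $L$ has the cofinality of the lexicographic product $S\times\N$. In the exceptional case, the multiples of representatives of the classes inside $H$ do the same job. In Section \ref{subsecGeneral} we remove the assumption of divisibility.

Let us compare this with other earlier work. According to \cite[Sec. 6]{Ku}, the equality $\ka(D)=\la(D)$ for non-ball cuts was stated by Pestov for ordered fields and by Rolland for ordered groups. Aschenbrenner and van den Dries computed the two cardinals for Cauchy gaps, which are the non-ball cuts with $H=\{0\}$ \cite[Lem. 4.7]{AD}. K.~Kuhlmann, F.-V.~Kuhlmann and Shelah computed the coinitiality of the positive cone and the cofinality of an ordered group from its archimedean classes \cite[Sec. 2.3]{KKS}; our use of representatives and their multiples follows theirs.

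A proof without Hahn's theorem, valid also for non-divisible groups, can be assembled from these last two results. One transfers the cut to $\g/H$, compares a Cauchy gap with the positive cone of $\g/H$, computes the coinitiality of that cone by cases, and treats ball cuts separately. Thus, we claim novelty only for the argument. The chain above links $L$ to $S$ in one step, with no quotient group and no result on Cauchy gaps. It is the same chain for non-ball cuts and for lower edges of cosets, whether or not $S$ has a maximal element.

In Section \ref{secSmall}, which is independent of Section \ref{secCof}, we prove the characterization of ball cuts by small extensions \cite[Thm. 3.8]{KN}. The real models of \cite{KN} and their applications to valuations are not discussed here.

\section{Background on ordered abelian groups}\label{secBack}

\subsection{Ordered sets}

All orderings are total, and $\N=\{1,2,\dots\}$. For an ordered set $J$, we write $\cofin(J)$ for the least cardinality of a cofinal subset, $J\opp$ for $J$ with the reverse ordering, and $\coini(J)=\cofin(J\opp)$.

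The product $J\times\N$ is ordered lexicographically: $(i,n)<(j,m)$ if $i<j$, or if $i=j$ and $n<m$. We have
\begin{equation}\label{JN}
\cofin(J\times\N)=
\begin{cases}
\aleph_0,&\mbox{if $J$ has a maximal element},\\
\cofin(J),&\mbox{otherwise}.
\end{cases}
\end{equation}
Indeed, in the first case $J\times\N$ ends with a copy of $\N$. In the second, a subset of $J\times\N$ is cofinal if and only if its projection to $J$ is cofinal.

\subsection{Archimedean classes}

Let $\g$ be an ordered abelian group. Two elements $a,b$ are \emph{archimedean equivalent} if $|a|\le n|b|$ and $|b|\le n|a|$ for some $n\in\N$. Let $\val(a)$ be the class of $a$. The set $I$ of classes of nonzero elements is ordered by
\[
\val(a)<\val(b)\quad\Longleftrightarrow\quad |a|>n|b|\ \mbox{ for all }n\in\N.
\]
This is the ordered set denoted $\operatorname{Prin}(\g)$ in \cite{KN}. For each $i\in I$, we fix an element $p_i>0$ with $\val(p_i)=i$.

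A convex subgroup $H\subset\g$ is a union of archimedean classes, and it determines a partition of $I$ into an initial and a final segment:
\begin{equation}\label{S}
S=\val(\g\setminus H),\qquad S^c=\val(H\setminus\{0\}).
\end{equation}
In the notation of \cite{KN}, this means that $H=H_S$.

\subsection{Cuts and invariance groups}

A \emph{cut} in $\g$ is a pair $D=(L,R)$, where $L$ is an initial segment of $\g$ and $R=\g\setminus L$. It is \emph{proper} if $L$ and $R$ are nonempty. We put $\ka(D)=\cofin(L)$ and $\la(D)=\coini(R)$.

For $M\subset\g$, let $M^+$ be the cut whose lower set is the least initial segment containing $M$, and $M^-$ the cut whose upper set is the least final segment containing $M$.

The \emph{invariance group} of $D$ is $H=\{h\in\g\mid L+h=L\}$. For every $p>0$, the translate $L-p$ is an initial segment of $L$, and by definition
\begin{equation}\label{proper}
L-p\subsetneq L\quad\Longleftrightarrow\quad p\notin H.
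\end{equation}
The subgroup $H$ is convex, since $0<p<h\in H$ gives $L=L-h\subset L-p\subset L$.

\defn The cut $D$ is a \emph{ball cut} if $D=(a+H)^+$ or $D=(a+H)^-$ for some $a\in\g$.\medskip

The cut $-D=(-R,-L)$ has the same invariance group as $D$, and
\begin{equation}\label{minus}
\la(D)=\ka(-D),\qquad -(a+H)^-=(-a+H)^+.
\end{equation}

\section{Cofinality and coinitiality of cuts}\label{secCof}

Let $D=(L,R)$ be a cut in $\g$, with invariance group $H$, and let $S$, $S^c$ be as in (\ref{S}). Put $\ka(S)=\cofin(S)$ and $\la(S)=\coini(S^c)$. As in \cite{KN}, we set $\la(S)=1$ when $S^c$ is empty, that is, when $H=\{0\}$. The answer involves two cardinals, which depend only on the cut $(S,S^c)$ in $I$:
\[
\alpha=
\begin{cases}
\aleph_0,&\mbox{if $\max(S)$ exists},\\
\ka(S),&\mbox{otherwise},
\end{cases}
\qquad
\beta=
\begin{cases}
\aleph_0,&\mbox{if $\min(S^c)$ exists},\\
\la(S),&\mbox{otherwise}.
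\end{cases}
\]

\subsection{Cuts in divisible groups}

We need one standard fact about ordered sets.

\begin{lemma}\label{chain}
Let $X$ and $J$ be ordered sets. Suppose that $X$ is the union of initial segments $X_j\subsetneq X$, $j\in J$, such that $X_j\subset X_k$ for $j\le k$. Then, $\cofin(X)=\cofin(J)$.
\end{lemma}

\begin{proof}
If $A\subset J$ is cofinal, choose $x_j\in X\setminus X_j$ for each $j\in A$. Every $x\in X$ lies in some $X_j$ with $j\in A$, and then $x<x_j$. Thus, the $x_j$ are cofinal in $X$.

If $B\subset X$ is cofinal, choose $j_x\in J$ with $x\in X_{j_x}$ for each $x\in B$. Every $X_j$ misses some $x\in B$, and then $j<j_x$. Thus, the $j_x$ are cofinal in $J$.
\end{proof}

\begin{proposition}\label{kappa}
Let $\g$ be divisible. If $D=(a+H)^+$ for some $a\in\g$, then $\ka(D)=\beta$. Otherwise, $\ka(D)=\alpha$.
\end{proposition}

\begin{proof}
Suppose that $D$ is not of the form $(a+H)^+$, and consider
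\[
L_{i,n}=L-p_i/n,\qquad (i,n)\in S\times\N.
\]
The elements $p_i/n$ lie outside $H$, and they decrease as $(i,n)$ increases. By (\ref{proper}), the $L_{i,n}$ form an increasing chain of proper initial segments of $L$.

Take $x\in L$. Since $x+H\subset L$ and $D\ne(x+H)^+$, there is $y\in L$ with $y>x+H$. Then $i=\val(y-x)$ belongs to $S$, and $p_i/n\le y-x$ for some $n\in\N$. Hence, $x\in L_{i,n}$. So the chain covers $L$, and Lemma \ref{chain} and (\ref{JN}) give $\ka(D)=\cofin(S\times\N)=\alpha$.

Now, suppose that $D=(a+H)^+$. If $H=\{0\}$, then $a=\max(L)$ and $\ka(D)=1=\beta$. Otherwise, consider
\[
L_{i,n}=\{x\in\g\mid x\le a+np_i\},\qquad (i,n)\in (S^c)\opp\times\N.
\]
The elements $np_i$ increase strictly with $(i,n)$, and they form a cofinal subset of $H$. Hence, the $L_{i,n}$ form an increasing chain of proper initial segments which covers $L$. As before, $\ka(D)=\cofin\left((S^c)\opp\times\N\right)=\beta$.
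\end{proof}

\begin{theorem}[Kuhlmann--Nart]\label{main}
For every cut $D$ in a divisible ordered abelian group,
\[
(\ka(D),\la(D))=
\begin{cases}
(\alpha,\alpha),&\mbox{if $D$ is not a ball cut},\\
(\beta,\alpha),&\mbox{if }D=(a+H)^+,\\
(\alpha,\beta),&\mbox{if }D=(a+H)^-.
\end{cases}
\]
\end{theorem}

\begin{proof}
Proposition \ref{kappa} gives $\ka(D)$. By (\ref{minus}), the same proposition applied to $-D$ shows that $\la(D)=\beta$ if $D$ has the form $(b+H)^-$, and $\la(D)=\alpha$ otherwise.

It remains to see that $(a+H)^+=(b+H)^-$ is impossible. This equality would imply $b-a>H$. Then $(b-a)/2>H$, so that $a+H<(a+b)/2<b+H$, and $(a+b)/2$ would lie in neither $L$ nor $R$.
\end{proof}

Figure \ref{table} lists the resulting values. Its non-ball column is \cite[Thm. 4.5]{KN}, and its last two columns are the eight cases of \cite[Thm. 4.8]{KN}.

\begin{figure}[ht]
\caption{The pair $(\ka(D),\la(D))$ for a proper cut in a divisible group.}\label{table}
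\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$\exists\max(S)$&$\exists\min(S^c)$&non-ball&$(a+H)^+$&$(a+H)^-$\\\hline
yes&yes&$(\aleph_0,\aleph_0)$&$(\aleph_0,\aleph_0)$&$(\aleph_0,\aleph_0)$\\\hline
yes&no&$(\aleph_0,\aleph_0)$&$(\la(S),\aleph_0)$&$(\aleph_0,\la(S))$\\\hline
no&yes&$(\ka(S),\ka(S))$&$(\aleph_0,\ka(S))$&$(\ka(S),\aleph_0)$\\\hline
no&no&$(\ka(S),\ka(S))$&$(\la(S),\ka(S))$&$(\ka(S),\la(S))$\\\hline
\end{tabular}
\end{center}
\end{figure}

\subsection{The general case}\label{subsecGeneral}

In a group which is not divisible, a cut may have both forms $(a+H)^+$ and $(b+H)^-$. For instance, $\{0\}^+=\{1\}^-$ in $\Z$. This is the only new phenomenon.

\begin{theorem}\label{general}
Let $D$ be a cut in an arbitrary ordered abelian group $\g$. If $D=(a+H)^+=(b+H)^-$ for some $a,b\in\g$, then $\ka(D)=\la(D)=\beta$. For all other cuts, the formula of Theorem \ref{main} holds.
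\end{theorem}

\begin{proof}
By (\ref{minus}), it suffices to extend Proposition \ref{kappa} to $\g$. Divisibility was used only to define the first chain in its proof. Computing in the divisible hull $\g\otimes_\Z\Q$, replace that chain with
\[
L_{i,n}=\{x\in\g\mid x+p_i/n\le y\ \mbox{ for some }y\in L\},\qquad (i,n)\in S\times\N.
\]
These initial segments increase with $(i,n)$ and cover $L$, for the same reasons as before. If $L_{i,n}=L$, then from any $x\in L$ we can make $n$ successive steps inside $L$, each of length at least $p_i/n$. Hence, $x+p_i\in L$. This gives $L-p_i=L$, which contradicts (\ref{proper}). Thus, all $L_{i,n}$ are proper, and Lemma \ref{chain} applies.
\end{proof}

\section{Ball cuts and small extensions}\label{secSmall}

Let $\g$ be divisible. The small extension attached to a cut $D=(L,R)$ is the group $\g(D)=\g\oplus\Z x$, ordered so that $L<x<R$ \cite[Sec. 3.2]{KN}. It \emph{increases the rank} if some archimedean class of $\g(D)$ does not meet $\g$.

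\begin{theorem}[Kuhlmann--Nart]\label{rank}
A cut $D$ is a ball cut precisely when $\g\subset\g(D)$ increases the rank.
\end{theorem}

\begin{proof}
Every element of $\g(D)\setminus\g$ is a nonzero integer multiple of some $x-a$, with $a\in\g$. Thus, the rank increases if and only if the class of some $x-a$ does not meet $\g$. For $a\in\g$, consider the convex set
\[
C_a=\{c\in\g\mid |c|<|x-a|\}.
\]
We claim that the class of $x-a$ does not meet $\g$ if and only if $C_a$ is a subgroup.

If the class does not meet $\g$, then $C_a$ consists of the $c\in\g$ with $n|c|<|x-a|$ for all $n\in\N$, and these form a subgroup. Conversely, let $C_a$ be a subgroup and take $c\in\g$. Either $nc\in C_a$ for all $n\in\N$, or $c/n\notin C_a$ for all $n\in\N$. In neither case is $c$ archimedean equivalent to $x-a$. This proves the claim.

Now, $D=(a+C_a)^+$ if $a<x$, and $D=(a+C_a)^-$ if $a>x$. If $C_a$ is a subgroup, then it is the invariance group of $D$: it stabilizes $L$, while for $c>C_a$ one of $a\pm c$ lies across the cut from $a$. So $D$ is a ball cut. Conversely, if $D=(a+H)^\pm$, then $C_a=H$ is a subgroup.
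\end{proof}

\end{document}
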